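# When do entanglement islands read perfect-tensor entanglement?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Zhang and Jin found in four static examples of AdS₃/BCFT₂ that the island rule equalizes two crossing thread fluxes, and that a sum of fluxes then gives the entanglement wedge cross-section. We determine when this happens. We allow time dependence and any bulk and brane matter obeying the null energy condition, in a regular island phase without phase transitions. The fluxes are equal on every slice if and only if the spacetime is a warped product over the brane. Otherwise their difference is unbounded. In a warped product the equality extends to any number of intervals, and the flux sum is an upper bound on the cross-section, attained on geodesic slices. For an arbitrary brane in empty AdS₃ we find the exact corrections to both identities; in static states they are fixed by the running of the boundary entropy. For planar islands in higher dimensions the equality cannot hold on all slices.

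## 1. Background Introduction

The island formula [1] computes the entropy of a bath region $R$ by adjoining to it a region $I$ of the gravitating system. AdS/BCFT [2] provides a simple holographic model of this rule [3]. The field theory lives on a manifold $M$ with boundary, the bulk $N$ ends on a brane $Q$, and

$$S_R=\min\operatorname{ext}\frac{\operatorname{Area}(\Gamma)}{4G_N},\qquad \partial\Gamma=\partial R\cup\partial I. \tag{1}$$

In the semi-classical picture the system splits into $R$, $I$, and their complements $\tilde R\subset M$ and $\tilde I\subset Q$.

Building on [5], Lin, Zhang and Jin [4] described the correlations among these parts by thread fluxes $F$, each half of a conditional mutual information. They found that the island selected by (1) satisfies

$$F_{R\tilde I}=F_{\tilde RI}, \tag{2}$$

and that the entanglement wedge cross-sections $\mathcal W$ satisfy

$$\mathcal W(\tilde R:\tilde I)=F_{\tilde R\tilde I}+F_{\tilde RI},\qquad \mathcal W(R:I)=F_{RI}+F_{R\tilde I}. \tag{3}$$

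They read (2) as a sign of perfect-tensor entanglement. Their evidence was four static configurations with a constant-tension brane in empty AdS₃, and they suggested that the pattern might extend to more general islands.

The closest other work concerns balanced partial entanglement [6]. It has been matched to the cross-section in island phases [7] and for a brane with first-order fluctuations [8], and the associated thread configurations were constructed in [9]. There the bulk is locally AdS₃, and balance is a condition that one solves for. To our knowledge, no criterion was known for the island rule itself to produce balance.

We give such a criterion, with general matter and time dependence (Theorem 2). We also extend (2) and (3) to every spacetime that meets it (Theorem 3), find their exact replacement for any brane in empty AdS₃ (Theorem 1), and prove an obstruction in higher dimensions (Theorem 4). The causal part of the argument is related to entanglement wedge nesting and causal wedge inclusion [10, 11], to causality in AdS/BCFT [12], and to null splitting theorems [13]. We derive the causal statements we need directly.

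Section 2 reviews the fluxes and their perfect-tensor meaning. Section 3 treats empty AdS₃ and then states the classification. Section 4 proves it and applies it to a black hole and to higher dimensions. Section 5 discusses the results and their limits.

## 2. Review: Thread Fluxes, Cross-Sections, and Perfect-Tensor Weight

### 2.1 Thread Fluxes

We set $L=4G_N=1$, so entropies are in units of $c/6$. The boundary $M$ is conformal to the half-plane $x<0$ or to a strip $-\pi<x<0$. Its edge $x=0$ is called $B$. A spatial slice of $M$ runs from a point $O\in B$ to a point $H$ on the other edge or at spatial infinity. We call $(O,H)$ the *cut*.

As in [4], the semi-classical entropy of an interval of $M\cup Q$ with endpoints $p,q$ is the length $d(p,q)$ of the shortest spacelike geodesic between them. Cutoff terms at ideal endpoints are subtracted; they cancel in the identities below. Unlike $S_R$, these entropies depend on the cut, because the junction of $M$ and $Q$ is treated as transparent.

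Take points $P_1,\dots,P_n$ on the slice, ordered from $O$ to $H$. Let the Ryu–Takayanagi (RT) surface $\Gamma_j$ from $P_j$ end at $E_j\in Q$. Put $P_0=E_0=O$ and $P_{n+1}=E_{n+1}=H$, and define

$$R_j=[P_j,P_{j+1}],\qquad I_j=[E_j,E_{j+1}],\qquad d_{ij}=d(P_i,E_j),$$

with $d_{00}=d_{n+1,n+1}=0$. The fluxes between bath and brane are

$$F_{R_iI_j}=\tfrac12\left(d_{i,j+1}+d_{i+1,j}-d_{ij}-d_{i+1,j+1}\right). \tag{4}$$

For $n=1$ we drop the index on $P$ and $E$, and write $\tilde R,R,\tilde I,I$ for $R_0,R_1,I_0,I_1$. The *imbalance* is

$$\Delta\equiv F_{R\tilde I}-F_{\tilde RI}=\tfrac12\big[d(E,O)-d(P,O)\big]-\tfrac12\big[d(E,H)-d(P,H)\big]. \tag{5}$$

### 2.2 Cross-Sections and Perfect-Tensor Weight

The cross-section $\mathcal W(R_j:I_j)$ [14] is the length of the shortest spacelike geodesic joining $\Gamma_j$ to $\Gamma_{j+1}$, where $\Gamma_0=O$ and $\Gamma_{n+1}=H$. We take the intervals to be in the island phase.

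The seven entropies of a four-party pure state have a unique expansion in those of six Bell pairs and one perfect tensor [15]. The weights are half the mutual informations $\mathcal I$ and $\mathcal T=-\frac12\mathcal I_3$, where $\mathcal I_3$ is the tripartite information. The RT rule gives

$$S(R\tilde I)=\min\{S(R)+S(\tilde I),\,S(\tilde R)+S(I)\}.$$

Substituting this, one finds

$$\mathcal T=\min(F_{R\tilde I},F_{\tilde RI}),\qquad \mathcal I(R:\tilde I)=2\max(\Delta,0),\qquad \mathcal I(\tilde R:I)=2\max(-\Delta,0). \tag{6}$$

Thus $\Delta=0$ says that the crossing threads are accounted for entirely by perfect tensors, with no Bell pairs left over.

We use perfect tensors only in this entropic sense. Any two legs of a four-leg perfect tensor are in a product state. A product of Bell pairs and perfect tensors therefore has entanglement of purification $\frac12\mathcal I(\tilde R:\tilde I)$, not $\mathcal W$ as argued in [4] (compare [16]). This does not affect the geometric identities (2) and (3).

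## 3. Motivation and Proposal

### 3.1 An Arbitrary Brane in Empty AdS₃

Let $N$ be a region of AdS₃ bounded by a brane of any shape, possibly moving. Let $E$ extremize $d(P,E)+\phi(E)$, where $\phi$ is any function on $Q$, such as a dilaton. We assume that the extremal value $S_R(P)$ is differentiable. Endpoint terms like $\phi$ cancel from the fluxes (4).

Choose Poincaré coordinates with $O$ at the origin and $H$ at infinity. With $x^\pm=t\pm x$ the coordinates of $P$, define

$$\beta_\pm=1-2x^\pm\,\partial_\pm S_R .$$

**Theorem 1.** *The crossing fluxes obey*

$$e^{-2F_{\tilde RI}}-e^{-2F_{R\tilde I}}=\tfrac12(\beta_++\beta_-). \tag{7}$$

*If both cross-sections meet $\Gamma$ orthogonally, then*

$$\begin{aligned}\mathcal W(\tilde R:\tilde I)&=F_{\tilde R\tilde I}+F_{\tilde RI}+\tfrac12\log\big[(1+\beta_+)(1+\beta_-)\big],\\ \mathcal W(R:I)&=F_{RI}+F_{R\tilde I}+\tfrac12\log\big[(1-\beta_+)(1-\beta_-)\big].\end{aligned} \tag{8}$$

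*In that case (2) and (3) hold together if and only if $\beta_+=\beta_-=0$.*

*Proof.* Write $E=(y,z)$ with $y\in\mathbb R^{1,1}$. For boundary points $a,b$ the lengths are

$$d(a,b)=\log(a-b)^2,\quad d(a,E)=\log\frac{(a-y)^2+z^2}{z},\quad d(H,E)=-\log z,\quad d(H,a)=0. \tag{9}$$

Set $m^2=(P-y)^2+z^2$ and $r^2=y^2+z^2$. Then (4) gives

$$F_{R\tilde I}=\log\frac m{|P|},\qquad F_{\tilde RI}=\log\frac mr,\qquad F_{\tilde R\tilde I}+F_{\tilde RI}=\log|P|=-(F_{RI}+F_{R\tilde I}). \tag{10}$$

Since $E$ is extremal, the gradient of $S_R$ is $p=2(P-y)/m^2$. The definition of $\beta_\pm$ gives

$$P\cdot p=1-\tfrac12(\beta_++\beta_-),\qquad P^2p^2=(1-\beta_+)(1-\beta_-). \tag{11}$$

Dividing the identity $r^2-P^2=m^2-2P\cdot(P-y)$ by $m^2$ proves (7).

The cross-section from $H$ meets $\Gamma$ where $z$ is stationary, so $\Gamma$ is an arc of a semicircle. Its diameter is $m^2/|P-y|=2/|p|$, and its second foot is $P'=P-2p/p^2$. At arclength $s$ from the top of the semicircle,

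$$e^{d(O,\cdot)}=\frac{e^sP^2+e^{-s}P'^2}{|P-P'|},\qquad e^{d(H,\cdot)}=\frac{2\cosh s}{|P-P'|}.$$

Minimizing over $s$ gives

$$e^{2\mathcal W(\tilde R:\tilde I)}=P^2P'^2p^2=P^2\,(P^2p^2-4P\cdot p+4),\qquad e^{2\mathcal W(R:I)}=p^2 .$$

By (10) and (11), these are (8). Finally, (2) and (3) amount to $\beta_++\beta_-=0$ and $\beta_+\beta_-=0$. ∎

### 3.2 The Imbalance and the Running Boundary Entropy

Consider a static state, with $P$ at $x=-l$ on the static slice. The running boundary entropy is $S_{\rm bdy}(l)=S_R-\log 2l$ [17], and

$$\beta_+=\beta_-=\beta\equiv-l\,\frac{dS_{\rm bdy}}{dl}.$$

The corrections to (3) are therefore $\log(1\pm\beta)$. Integrating (7) gives the sum rule

$$S_{\rm bdy}^{UV}-S_{\rm bdy}^{IR}=\int_0^\infty\frac{dl}{l}\left(e^{-2F_{\tilde RI}}-e^{-2F_{R\tilde I}}\right). \tag{12}$$

The entropic $g$-theorem $\beta\ge0$ [17, 18] is thus the statement $\Delta\geq0$. By (6), the bath region has mutual information with the complement of its island exactly when the boundary entropy is decreasing.

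Now take $\phi=0$ and a brane $x=x(z)$ with $x(0)=0$ and $x'(0)$ finite. The null energy condition is $x''\le0$ [2]. Orthogonality at $E$ puts the centre of the semicircle at $x_c=x-zx'$, and $dS_R/dl=|p|=1/(l+x_c)$. Hence

$$\beta=\frac{x_c}{l+x_c},\qquad x_c=-\int_0^{z_E}z\,x''(z)\,dz. \tag{13}$$

This is the expression for the running found in [18]. With (7), it shows that balance at a *single* scale forces the brane to be planar along all of $\tilde I$.

### 3.3 Which Spacetimes Balance Their Islands

This example suggests that balance signals the absence of certain null energies. We now allow a general smooth bulk metric $g$ and set $\phi=0$. We make three assumptions.

**(A1) Energy conditions.** $\mathrm{Ric}(k,k)\ge0$ for every null $k$, and $K(k,k)\ge0$ for every null $k$ tangent to $Q$. Here $K$ is the extrinsic curvature for the outward normal. By the field equations these are the bulk and brane null energy conditions. The tension is nonnegative, meaning $\operatorname{tr}K\ge0$.

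**(A2) No phase transitions.** The geodesics leaving $Q$ orthogonally are the RT surfaces, they foliate $N$, and the island map $P\mapsto E$ is a diffeomorphism from $M$ to $Q$. With $\rho$ the distance from $Q$, we then have

$$g=d\rho^2+h_\rho\quad\text{on }[0,\infty)\times Q .$$

The metrics $e^{-2\rho}h_\rho$ converge to a metric in the conformal class of $M$. The projection $\pi:N\to M$ along the RT surfaces extends continuously to the edges as the identity.

**(A3) Regular lengths.** The point $O$ is regulated by points $O_\epsilon\in Q$ approaching it along a spacelike curve, with $d(p,O)=\lim[d(p,O_\epsilon)-c_\epsilon]$ and $c_\epsilon\to\infty$. Changing the curve shifts the limit by a constant independent of $p$. The same holds for $H$. The constants can be chosen so that:

- (a) $d(E,O)$ is finite and continuous in $O$ wherever a neighbourhood of $O$ in $B$ is causally disconnected from $E$;
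- (b) $d(P,O)\to-\infty$ as $O$ approaches the light cone of $P\in M$.

Condition (b) is the usual singularity of the entropy of a nearly null interval, visible in (9).

These assumptions hold for the branes of [4]. They also hold for the concave branes of Section 3.2 when $x'\geq0$ and the spatial geodesic curvature is less than $1$. For such a brane, normal geodesics do not focus. Also $K\geq0$ on spacelike tangent vectors, so spacelike geodesics stay in $N$ and (9) applies.

**Theorem 2.** *Under (A1)–(A3), the following are equivalent.*

1. *$\Delta=0$ for every $P$ and every cut.*
2. *For each $P$ and some fixed $H$, $\Delta$ is bounded above as $O$ varies.*
3. *The island map $M\to Q$ is conformal.*
4. *$K(k,k)=0$ for all null $k$ tangent to $Q$, and $\mathrm{Ric}(k,k)=0$ for all null $k$ normal to an RT surface.*
5. *The spacetime is a warped product, $g=d\rho^2+f(\rho)^2h$, with $h$ a fixed two-dimensional metric and the brane at $\rho=0$.*

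**Theorem 3.** *Suppose these conditions hold. Let $f_0=\min f$, and let $\sigma$ be the geodesic distance of $h$. For every $n$, every cut and all $i,j$,*

$$F_{R_iI_j}=F_{R_jI_i},\qquad \mathcal W(R_j:I_j)\le\sum_{i=0}^nF_{R_jI_i}. \tag{14}$$

*Equality holds in the second relation if $O,E_j,E_{j+1},H$ lie on one geodesic of $h$. For $1\le j\le n-1$, moreover, $\mathcal W(R_j:I_j)=f_0\,\sigma(E_j,E_{j+1})$.*

Each example in [4] lies on a slice of time-reflection symmetry, which is a geodesic of $h$. All of them are therefore cases of equality in Theorem 3.

## 4. Computations for Various Scenarios

### 4.1 General Matter: Opening of the Light Cones

Let $e=\partial_\rho$, and let $\Theta=\nabla e$ be the shape operator of the level sets of $\rho$. Along one RT surface, choose parallel null normals $k_\pm$ with $g(k_+,k_-)=-1$. Since $\Theta$ is self-adjoint,

$$\Theta k_\pm=a\,k_\pm+s_\pm k_\mp .$$

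The vector $e$ points inward at the brane, so $s_\pm(0)=K(k_\pm,k_\pm)$.

In three dimensions $g(R(k_\pm,e)e,k_\pm)=\mathrm{Ric}(k_\pm,k_\pm)$. Contracting the Riccati equation $\nabla_e\Theta+\Theta^2+R(\cdot,e)e=0$ twice with $k_\pm$ therefore gives the linear equation

$$s_\pm'+2a\,s_\pm=\mathrm{Ric}(k_\pm,k_\pm).$$

Let $J=\exp\big(2\int_0^\rho a\big)$, the ratio of the area forms of $h_\rho$ and $h_0$. Then

$$J\,s_\pm=K(k_\pm,k_\pm)+\int_0^\rho J\,\mathrm{Ric}(k_\pm,k_\pm)\,d\rho'\ \ge 0. \tag{15}$$

Put $\hat h_\rho=h_\rho/J$. Take a fixed coordinate vector $V$ on $Q$, and expand it at each $\rho$ as $V=v_+k_++v_-k_-$. From $\partial_\rho h_\rho(V,V)=2g(\Theta V,V)$ we obtain

$$\partial_\rho\hat h_\rho(V,V)=-\frac2J\left(s_+v_+^2+s_-v_-^2\right)\le0. \tag{16}$$

By (A2), $\hat h_\rho$ converges to a metric $\hat h_\infty$ in the conformal class of $M$. As quadratic forms,

$$\hat h_0\ \ge\ \hat h_\rho\ \ge\ \hat h_\infty. \tag{17}$$

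Thus null energy opens the light cones on the way from the brane to the bath. We need two consequences.

First, $\hat h_0$ and $\hat h_\infty$ have the same area form, so they are conformal only if they are equal. By (16), this happens exactly when $s_\pm$ vanish along the whole RT surface. Together with (15), this proves that statements 3 and 4 are equivalent.

Second, if $w=\dot\rho\,e+V$ is a nonzero causal vector, then $V\neq0$ and $h_\rho(V,V)\le-\dot\rho^2$. By (17), $V$ is causal on $M$. Hence $\pi$ maps future-directed causal curves to future-directed causal curves. In particular, the preimage of a spacelike slice of $M$ is a spacelike slice of $N$. So any cut spacelike to $P$ lies on a common slice with the RT surface of $P$.

### 4.2 General Matter: Unbounded Imbalance and Rigidity

**Proposition.** *If the island map is not conformal at $P$, then for fixed $H$, $\Delta\to+\infty$ as $O$ approaches at least one of the two points where the light cone of $P$ meets $B$.*

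*Proof.* Extend $x^\pm$ to $N$ through $\pi$. Both are nondecreasing along future causal curves. The light cone of $P$ meets $B$ at $O_+$, where $t=x^-(P)$, and at $O_-$, where $t=x^+(P)<x^-(P)$.

At $E$ the form $\hat h_0-\hat h_\infty$ is positive semidefinite and nonzero. It therefore cannot vanish on both $\partial_+$ and $\partial_-$. Reversing time if necessary, we may assume that $\partial_+$ is spacelike for $h_0$ at $E$. It is then spacelike for $h_\rho$ throughout a compact neighbourhood $U$ of $E$ in $N$.

Let $w=\dot\rho\,e+V$ be a nonzero future causal vector in $U$. Then $dx^-(w)\ge0$, and equality would require $V\propto\partial_+$. That is impossible, since $h_\rho(V,V)\le0$. By compactness, $dx^-(w)\ge C\|w\|$ on $U$ for some $C>0$, where $\|\cdot\|$ is an auxiliary Riemannian norm.

Every future causal curve from $E$ thus gains a fixed amount $\delta>0$ of $x^-$ before it leaves $U$, and it cannot lose that amount later. It can reach $B$ only at $t\ge x^-(P)+\delta$. Past causal curves from $E$ can reach $B$ only at $t\le x^+(P)$. A neighbourhood of $O_+$ in $B$ is therefore causally disconnected from $E$.

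As $O\to O_+$, (A3) shows that $d(E,O)$ stays finite while $d(P,O)\to-\infty$. The terms of (5) involving $H$ do not change, so $\Delta\to+\infty$. ∎

This proves $2\Rightarrow3$, and $1\Rightarrow2$ is immediate.

To prove $4\Rightarrow5$, note first that (15) gives $s_\pm=0$, so $\Theta=a\,\mathrm{Id}$. The vectors

$$k(\lambda)=k_\pm+\lambda e+\tfrac12\lambda^2k_\mp$$

are null for all real $\lambda$. Statement 4 and (A1) give

$$0\le\mathrm{Ric}(k(\lambda),k(\lambda))=2\lambda\,\mathrm{Ric}(k_\pm,e)+O(\lambda^2).$$

Since $\lambda$ takes both signs, $\mathrm{Ric}(k_\pm,e)=0$. The contracted Codazzi equation then gives, for every $V$ tangent to a level set,

$$0=\mathrm{Ric}(V,e)=(\operatorname{div}\Theta)(V)-V(\operatorname{tr}\Theta)=-V(a).$$

So $a$ depends only on $\rho$, and $h_\rho=f^2h_0$ with $f=\exp\int_0^\rho a$.

The remaining implication $5\Rightarrow1$ is the case $n=1$ of the first relation in (14). We now prove Theorem 3 from statement 5.

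### 4.3 Warped Products: Reciprocity and the Cross-Section

**Geodesics of $h$.** Let $\kappa$ be the Gauss curvature of $h$. Let $\nu$ be the sum of $e$ and a unit timelike vector tangent to a level set. The warped-product curvature formulas [20] give

$$f^2\,\mathrm{Ric}(\nu,\nu)=-f^2(\log f)''-\kappa\ \ge0. \tag{18}$$

Nonnegative tension gives $f'(0)\le0$, whereas $f$ grows like $e^\rho$. Hence $(\log f)''>0$ for some $\rho$, and (18) shows that $\kappa<0$ everywhere.

The metric $-h$ is globally hyperbolic, because the region between two spacelike separated points of $Q$ is a compact null rectangle. By the Avez–Seifert theorem [20], such points are joined by a longest spacelike geodesic of $h$. Its length obeys the reverse triangle inequality

$$\sigma(E,E'')\ge\sigma(E,E')+\sigma(E',E'') \tag{19}$$

for points in that spatial order. No other geodesic joins the two points. Two geodesics would enclose a bigon, and Gauss–Bonnet would equate the sum of its two positive rapidity angles to $\int\kappa\,dA<0$.

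**Bulk lengths.** Geodesics of a warped product project to reparametrized geodesics of $h$ [20]. A geodesic from $(\rho,E)$ to $(\rho',E')$ therefore lies in a totally geodesic Riemannian surface with metric $d\rho^2+f^2d\sigma^2$. The boundary $\rho=0$ of this surface is convex, so its shortest curves are geodesics. Hence

$$d\big((\rho,E),(\rho',E')\big)=\mathcal L\big(\rho,\rho';\sigma(E,E')\big), \tag{20}$$

where $\mathcal L$ is the distance function of that surface.

Let $\rho_0$ be the first point at which $f=f_0$, and define

$$w(\rho)=\left|\int_{\rho_0}^\rho\sqrt{1-f_0^2/f^2}\;d\rho'\right|.$$

Long geodesics run along the minimum of $f$, as is familiar from the effective central charge of interfaces [19]. We need the precise form

$$\mathcal L(0,\rho;\sigma)=f_0\sigma+w(0)+w(\rho)+o(1),\qquad\sigma\to\infty. \tag{21}$$

For the upper bound, fix $q<f_0$. Travel from $0$ to $\rho_0$, and at the end from $\rho_0$ to $\rho$, with

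$$\frac{d\sigma}{|d\rho|}=\frac{q}{f\sqrt{f^2-q^2}}.$$

These two pieces have finite extent in $\sigma$. Their length element is $q\,d\sigma+\sqrt{1-q^2/f^2}\,|d\rho|$. Cover the remaining range of $\sigma$ along $\rho=\rho_0$. Taking $\sigma\to\infty$ and then $q\to f_0$ gives the upper bound.

For the lower bound, Cauchy–Schwarz gives

$$ds\ge f_0|d\sigma|+\sqrt{1-f_0^2/f^2}\,|d\rho| .$$

If $\rho_0=0$ this suffices. Otherwise fix a small $\eta>0$. A curve staying below $\rho_0-\eta$ has length at least $(f_0+c_\eta)\sigma$ with $c_\eta>0$, so it cannot be shortest at large $\sigma$. Every other curve has length at least $f_0\sigma+w(0)+w(\rho)-2\eta$. This proves (21).

The error is uniform in $\rho$ because $\int f^{-2}d\rho<\infty$. The formula therefore extends to points of $M$, with $w(\infty)=\lim[w(\rho)-\rho]$.

Let $b_O(E)$ be the limit of $\sigma(E,O_\epsilon)-(c_\epsilon-w(0))/f_0$. Define $b_H$ in the same way, and define $\sigma_{OH}$ by making both subtractions. These limits exist by (A3) and (21), and

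$$d\big((\rho,E),O\big)=f_0b_O(E)+w(\rho),\quad d\big((\rho,E),H\big)=f_0b_H(E)+w(\rho),\quad d(O,H)=f_0\sigma_{OH}. \tag{22}$$

**Reciprocity.** For $1\le i,j\le n$, equation (20) gives $d_{ij}=d_{ji}$. For the edge points, (22) gives

$$d_{j0}-d_{0j}=d_{j,n+1}-d_{n+1,j}=w(\infty)-w(0).$$

Thus $d_{ij}-d_{ji}=\alpha_i-\alpha_j$ for all indices, where $\alpha_0=\alpha_{n+1}=0$ and all other $\alpha_j$ equal $w(\infty)-w(0)$. The second difference in (4) annihilates $\alpha_i-\alpha_j$. So $F_{R_iI_j}=F_{R_jI_i}$, which also completes the proof of Theorem 2.

**Cross-sections.** Take $1\le j\le n-1$. Since $\mathcal L\ge f_0\sigma$, with equality at $\rho=\rho'=\rho_0$, we have $\mathcal W(R_j:I_j)=f_0\sigma(E_j,E_{j+1})$. The sum of (4) over brane intervals telescopes, and (22) gives

$$\sum_iF_{R_jI_i}=\frac{f_0}2\Big[b_O(E_{j+1})-b_O(E_j)\Big]+\frac{f_0}2\Big[b_H(E_j)-b_H(E_{j+1})\Big].$$

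By (19), each bracket is at least $\sigma(E_j,E_{j+1})$.

For $j=0$, (22) gives $\mathcal W=f_0b_O(E_1)$, while the flux sum is

$$\frac{f_0}2\big[b_O(E_1)+\sigma_{OH}-b_H(E_1)\big].$$

The bound follows from $\sigma_{OH}\ge b_O(E_1)+b_H(E_1)$, again by (19). The case $j=n$ is the same with $O$ and $H$ exchanged.

If the points lie on one geodesic of $h$, regulate $O$ and $H$ along it. By uniqueness $\sigma$ is additive on that geodesic, so every inequality becomes an equality. This proves Theorem 3. ∎

**The balanced spacetimes.** If the null energy in (18) falls off faster than $e^{-2\rho}$, then taking $\rho\to\infty$ shows that $\kappa$ is constant. The bulk is then of Janus type, foliated by AdS₂. With $\kappa=-1$, the constant $f_0$ is the ratio $c_{\rm eff}/c$ of [19].

If the bulk has no matter at all, then $f''=f$ and $f\propto\cosh(\rho-\rho_0)$. So in a locally AdS₃ bulk satisfying our assumptions, the islands are balanced on every slice exactly when the brane has constant tension.

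### 4.4 The Two-Sided Black Hole at Late Times

Consider the black hole model of [21], which [4] examined at time zero. The bath is $x^2-t^2>l_0^2$, a part of the strip after conformal completion. The bulk is a warped product with $f_0=1$ and

$$h=\frac{4l_0^2\,(dx^2-dt^2)}{(x^2-t^2-l_0^2)^2}.$$

At Killing time $\tau$, the radiation region $R$ lies outside the two points $(x,t)=(\pm l\cosh\tau,\,l\sinh\tau)$. The equal-time cut is $(\pm l_0\cosh\tau,\,l_0\sinh\tau)$.

By Theorem 3 the crossing fluxes agree at all times. The AdS₂ distance formula and (9) give

$$\sinh\frac{\mathcal W(R:I)}2=\frac{2ll_0\cosh\tau}{l^2-l_0^2},\qquad F_{RI}+F_{R\tilde I}=\log\left[1+\frac{4ll_0\cosh^2\tau}{(l-l_0)^2}\right],$$

where $\tilde I$ has two components. At $\tau=0$ both $\mathcal W$ and the flux sum equal $2\log\frac{l+l_0}{l-l_0}$, as found in [4]. At late times,

$$F_{RI}+F_{R\tilde I}-\mathcal W(R:I)\ \longrightarrow\ \log\frac{(l+l_0)^2}{4ll_0}>0 .$$

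So the cross-section identity fails on late equal-time slices, even in this model. The geodesic through the two island endpoints does extend to the two edges, however, and defines a cut on which equality holds. By Theorem 3, the covariant form of the identity is

$$\mathcal W(R:I)=\min_{(O,H)}\left(F_{RI}+F_{R\tilde I}\right). \tag{23}$$

### 4.5 Planar Islands in Higher Dimensions

Let the boundary dimension be $D>2$. Take a bulk metric $g+\chi^2d\vec y^{\,2}$, with the brane and all regions invariant under translations of $\vec y\in\mathbb R^{D-2}$. Areas per unit transverse volume are lengths in the three-dimensional metric $\tilde g=\chi^{2(D-2)}g$.

**Theorem 4.** *Assume the bulk and brane null energy conditions. Let $\tilde g$ satisfy (A2) and (A3), with only the conformal class of $h_\rho$ required to converge. Then $\Delta$ is unbounded over cuts for every island whose endpoint is not a critical point of $\chi|_Q$. In particular, (2) cannot hold for all islands on all slices.*

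*Proof.* Put $\psi=(D-2)\log\chi$, and let $k$ be null for $g$. The warped-product and conformal-change formulas give

$$\begin{aligned}\mathrm{Ric}_{\rm full}(k,k)&=\mathrm{Ric}_g(k,k)-\nabla^2\psi(k,k)-\frac{(k\psi)^2}{D-2},\\ \mathrm{Ric}_{\tilde g}(k,k)&=\mathrm{Ric}_g(k,k)-\nabla^2\psi(k,k)+(k\psi)^2.\end{aligned}$$

Hence

$$\mathrm{Ric}_{\tilde g}(k,k)=\mathrm{Ric}_{\rm full}(k,k)+\frac{D-1}{D-2}\,(k\psi)^2\ \ge0 .$$

Also $\tilde K(k,k)=e^\psi K(k,k)\ge0$ for null $k$ tangent to $Q$. Section 4.1 and the Proposition use only these two inequalities and the stated forms of (A2) and (A3), so they apply to $\tilde g$.

The vectors $k_\pm$ span the tangent plane of $Q$ at $E$. If $E$ is not a critical point of $\chi|_Q$, then $\mathrm{Ric}_{\tilde g}(k_\pm,k_\pm)>0$ there for at least one sign. By (15) and (16), the island map is not conformal at $P$, and the Proposition gives the claim. Such points $E$ exist because $\chi$ diverges where $Q$ meets the conformal boundary. ∎

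For the planar brane in empty AdS, which has islands above a critical angle [22], $\chi=1/z$ has no critical point on $Q$.

## 5. Conclusion and Discussion

The coincidence found in [4] characterizes a class of spacetimes. Under (A1)–(A3), the island rule leaves no Bell pairs in the crossing bundles on any slice exactly when the bulk is a warped product over the brane. In that class the whole flux matrix is symmetric, and the flux sum gives the cross-section on geodesic slices. Outside it, any null energy normal to an RT surface makes the imbalance of that island unbounded. In empty AdS₃ the failure of both identities is given exactly by (7) and (8), and in static states it measures the boundary renormalization group flow.

The results have three limits. The classification assumes a smooth foliation by RT surfaces and the regularity conditions (A3), so it does not cover phase transitions or entanglement shadows. Its converse direction varies the cut; on a single slice we have a converse only for an empty bulk. A brane dilaton is covered only in Sections 3.1 and 3.2. Extending the classification to these cases remains open.
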